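\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\PP}{\mathsf P}
\newcommand{\dd}{\mathsf d}
\newcommand{\DD}{\mathfrak D}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\numberwithin{equation}{section}

\title[Stochastic electrodiffusion far from equilibrium]{On the Exponential Ergodicity of the Stochastic Nernst-Planck-Navier-Stokes System Far From Equilibrium}
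\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ ionic species in a viscous fluid that fills a smooth bounded planar domain, with additive noise in the momentum equation only. The valences, the diffusivities, the applied voltage and the boundary concentrations have arbitrary size, and the Dirichlet data need not be constant or electroneutral. We prove that if enough Stokes modes are forced, with amplitudes as small as one likes, then the system has exactly one invariant measure and converges to it exponentially fast. One explicit family of data is left out. It is empty when a voltage is applied or when the diffusivities are distinct. Away from equilibrium the concentrations do not relax to a deterministic state, and the proof is hypoelliptic. Its main step is a H\"ormander property showing that noise in the fluid reaches every ionic species. The Green function of the Poisson equation separates species of different mobilities, and high-frequency stirring separates species of different diffusivities.
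\end{abstract}

\maketitle

\section{Introduction}

Ions dissolved in a liquid diffuse, drift along an electric field that they help to create, and are carried by a flow that this field drives in turn. Batteries, electrodialysis cells and microfluidic devices hold such a liquid away from equilibrium by imposing a voltage or a concentration difference at the walls. A current then crosses the cell. When it is strong, the quiescent state can give way to vortices and irregular motion \cite{RZ,Rub}, and what one measures are time averages. It is natural to ask whether these averages are fixed by the operating conditions, or whether the cell can remember how it was prepared. We show that weak random stirring of the fluid erases this memory at an exponential rate.

\subsection{The Stochastic Nernst-Planck-Navier-Stokes System}

Let $\OO\subset\R^2$ be bounded, connected and smooth. The concentrations $c_1,\dots,c_N\ge0$, the potential $\Phi$ and the velocity $u$ solve
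\begin{align}
&\pa_tc_i+u\cdot\na c_i=D_i\dv(\na c_i+z_ic_i\na\Phi),\qquad -\Delta\Phi=\rho:=\sum_{i=1}^Nz_ic_i,\label{np}\\
&du+(u\cdot\na u-\Delta u+\na p)\,dt=(f-\rho\na\Phi)\,dt+dW_n,\qquad \dv u=0,\label{ns}\\
&c_i|_{\pa\OO}=\gamma_i,\qquad \Phi|_{\pa\OO}=\Phi_b,\qquad u|_{\pa\OO}=0.\label{bc}
\end{align}
We refer to \eqref{np}--\eqref{bc} as the S-NPNS system. The functions $\gamma_i>0$ and $\Phi_b$ are smooth on $\pa\OO$, and $f\in C^\infty(\overline\OO)$. None of them depends on time. The diffusivities $D_i>0$ and the valences $z_i\ne0$ are arbitrary real numbers. With this freedom, a rescaling sets the viscosity, the permittivity and the coupling constant equal to one. Species with the same pair $(D_i,z_i)$ enter the model only through their sum, and we count them as one species. Thus \emph{the pairs $(D_i,z_i)$ are distinct}. We call $\mu_i=D_iz_i$ the mobility.

The noise acts on the first $n$ eigenfunctions $\phi_k$ of the Stokes operator, where $1\le n\le\infty$:
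\begin{equation}\label{noise}
W_n(t)=\sum_{k\le n}b_k\mathsf B_k(t)\phi_k,\qquad b_k\ne0,\qquad \sum_{k\ge1}k^mb_k^2<\infty\quad\text{for all }m.
\end{equation}
Here the $\mathsf B_k$ are independent standard Brownian motions. We write $W=W_\infty$.

\begin{defi}\label{def:exc}
The boundary concentrations are \emph{neutral constants} if all $\gamma_i$ are constant and $\sum_iz_i\gamma_i=0$. The data are \emph{exceptional} if the following four conditions hold together:
\begin{enumerate}
\item $\Phi_b$ is constant;
\item $\sum_iz_i\gamma_i\equiv0$;
\item for every $D>0$, the sum $\sum_{i:D_i=D}z_i\gamma_i$ is constant;
\item some $\gamma_i$ is not constant.
\end{enumerate}
\end{defi}

The data are therefore not exceptional if a voltage is applied, or if the wall is not electroneutral, or if the diffusivities are distinct, or if the $\gamma_i$ are constant.

\subsection{Literature}

For the deterministic system in two dimensions, Constantin and Ignatova \cite{CI} proved global regularity, together with convergence to a Boltzmann state under equilibrium boundary conditions. General Dirichlet data were studied by Constantin, Ignatova and Lee \cite{CIL1,CIL2}. For two species they found an absorbing ball and steady states with nonzero flow, and they proved stability for weak currents. Lee \cite{Lee} constructed a finite-dimensional attractor for the two-species system with Stokes flow. Uniqueness and stability of steady states are not available for general data.

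The ergodic theory of the S-NPNS system was initiated by Abdo, Hu and Lin \cite{AHL}, whose paper is our starting point. On bounded domains they take $\Phi_b$ constant and the $\gamma_i$ to be neutral constants. They obtain invariant measures for equal diffusivities under restrictions on the valences. They prove uniqueness when, in addition, the $|z_i|$ coincide, the common diffusivity is large, the $\gamma_i$ are small and enough modes are forced. On the torus they obtain an exponential rate for two species with a large common diffusivity. Their uniqueness proofs use asymptotic coupling \cite{BKS}, with feedback on the low modes of the velocity, and rely on diffusion to contract the ionic variables. Related work treats transport noise \cite{LLW} and a thin-film model with a single charge density \cite{AGI}.

When unforced directions may be unstable, one needs hypoellipticity. This approach goes back to Mattingly and Pardoux \cite{MP} and Hairer and Mattingly \cite{HM}, and was extended to the periodic Boussinesq system in \cite{FGRT}. In those works the brackets are computed on Fourier modes. Kuksin, Nersesyan and Shirikyan \cite{KNS} showed that, for bounded noise, dense range of the linearized control map can replace quantitative Malliavin estimates. Lian, Liu and Lu \cite{LLL} and Liu and Lu \cite{LL} developed this idea for Brownian forcing.

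\subsection{Main Results}

We consider three questions, for data of any size:
\begin{enumerate}
\item[(I)] Is the statistically steady state unique, and how fast is it reached?
\item[(II)] Does noise in the fluid reach all the ionic degrees of freedom?
\item[(III)] Can the fluid steer any two states of the electrolyte together?
\end{enumerate}

\step{Exponential Ergodicity.} Our main result is Theorem \ref{main}. Suppose the data are not exceptional. Then for all sufficiently large $n$, including $n=\infty$, the S-NPNS system has a unique invariant measure $\pi$, and
\[
\WW\big(\mathrm{Law}(u(t),c(t)),\pi\big)\le Ce^{-\kappa t}
\]
for all square-integrable initial data with $c_i(0)\ge0$. Here $\WW$ is the Wasserstein distance for the truncated $L^2$ metric. Time averages converge almost surely to a limit that does not depend on the initial state. If $n=\infty$ and the $\gamma_i$ are not neutral constants, then all finite-dimensional projections of $\pi$ have densities. In particular, the concentrations stay random, and the problem does not reduce to the Navier-Stokes equations.

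\step{A H\"ormander Property.} The central step is Proposition \ref{prop:hor}. If a solution $\psi=(\psi_i)$ of the adjoint ionic equations is not seen by the noise, then
\[
\sum_ia_i\,\na^\perp c_i\cdot\na\psi_i=0
\]
for the weights $a_i=1$. We enlarge the set of admissible weights in two ways. Stirring away from a point $x$ is felt at $x$ only through the Green function of the Poisson equation. This allows us to multiply the weights by $\mu_i$. Stirring at high frequency near $x$ allows us to multiply them by $D_i^2$. The two operations separate the species, and unique continuation then gives $\psi=0$. To our knowledge this mechanism is new. The passage from an identity along the path to its bracket uses the roughness of Brownian motion, in the spirit of \cite{MP,FS}.

\step{Irreducibility by Stirring.} In Proposition \ref{prop:irr}, finitely many modes produce a flow that flushes any difference of concentrations out through the walls. This is a form of enhanced dissipation \cite{CKRZ,IXZ}. It requires bounds on $c$ that do not deteriorate when the flow is fast, and we obtain them from a truncated entropy (Proposition \ref{prop:abs}). The weights $1/D_i$ in that entropy are suggested by the two-species estimates of \cite{CIL1}.

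\step{Scope.} The threshold for $n$ is not explicit, and it depends on the sequence $(b_k)$. We do not treat blocking boundary conditions. We also leave the exceptional data open. A typical example is $N=2$, $z_1=-z_2$, $D_1=D_2$, $\Phi_b=0$, with $\gamma_1=\gamma_2$ nonconstant. There the set $\{\rho=0\}$ is invariant, and along it the noise does not act on the linearized charge.

\subsection{Organization of the Paper}

Section \ref{sec:pre} fixes notation, and Section \ref{sec:wp} contains the a priori theory. In Section \ref{sec:erg} we state the main theorem and deduce it from three propositions. These are proved in Sections \ref{sec:hor}, \ref{sec:loc} and \ref{sec:irr}. The appendices collect the facts we need on regularity, unique continuation and the weak Harris theorem.

\section{Preliminaries}\label{sec:pre}

\step{Functional Settings.} We write $\|\cdot\|$ for the $L^2(\OO)$ norm and $(-\Delta)^{-1}$ for the inverse of the Dirichlet Laplacian, with Green function $\mathsf G(x,y)$. We fix smooth extensions $\Gamma_i$ of the $\gamma_i$. We use Ladyzhenskaya's inequality $\|g\|_{L^4}^2\le C\|g\|\|\na g\|$ on $H^1_0$ without comment. Set $k^\perp=(-k_2,k_1)$ and $\{g,h\}=\na^\perp g\cdot\na h$. For every vector field $X$,
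\begin{equation}\label{lie}
\{X\cdot\na g,h\}+\{g,X\cdot\na h\}=\dv(X\{g,h\}).
\end{equation}
Also $\int\zeta\{g,h\}=\int g\{h,\zeta\}$ when $\zeta\in C_c^\infty(\OO)$. Vectors in $\R^N$ are multiplied componentwise, so that $a\mu=(a_i\mu_i)_i$ and $aD=(a_iD_i)_i$.

\step{The Stokes Operator.} Let $H$ be the space of divergence-free $L^2$ fields with zero normal trace, let $\mathcal P$ be the projection onto $H$, and let $V=H\cap H^1_0$. The Stokes operator $A=-\mathcal P\Delta$ has eigenvalues $\lambda_k\uparrow\infty$ and orthonormal eigenfunctions $\phi_k$. We denote by $P_n$ the projection onto the first $n$ of them, and set $B(u,v)=\mathcal P(u\cdot\na v)$. States $\om=(u,c)$ belong to
\[
\HH=H\times(L^2)^N,\qquad \HH_+=\{(u,c)\in\HH:\ c_i\ge0\text{ for all }i\}.
\]

\step{Stochastic Settings.} Let $E_T$ be the Banach space of continuous paths $w:[0,T]\to V$ with $w(0)=0$. Let $E_T^0$ be the subspace of $C^1$ paths with values in $P_mH$ for some finite $m$. For a continuous cost $\dd\ge0$, let $\WW_\dd(\nu,\nu')$ be the infimum of $\int\dd$ over the couplings of $\nu$ and $\nu'$. We drop the subscript for the cost $1\wedge\|\om-\om'\|$. In that case $\WW$ is a complete metric for weak convergence. For a Markov kernel $\PP$ and any coupling $\Lambda$ of $\nu$ and $\nu'$, one has \cite[Theorem 4.8]{Vil}
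\begin{equation}\label{convex}
\WW_\dd(\nu\PP,\nu'\PP)\le\int\WW_\dd\big(\PP(\om,\cdot),\PP(\om',\cdot)\big)\,d\Lambda(\om,\om').
\end{equation}

\section{Global Well-posedness and Uniform Bounds}\label{sec:wp}

\subsection{Bounds Independent of the Velocity}

Call $u$ \emph{admissible} if $u\in L^4_{loc}([0,\infty);L^4)$ and $u(t)\in H$ for a.e.\ $t$. For such $u$, we seek solutions of \eqref{np} with $c_i-\Gamma_i\in L^2_tH^1_0\cap H^1_tH^{-1}$. For the full system with $W_n$ replaced by a path $w\in E_T$, we also require $u-w\in L^2_tV\cap H^1_tV'$.

These energy spaces embed in $C_tL^2\cap L^4_tL^4$. Every quadratic term in the equations is a bounded bilinear map from $L^4_tL^4\times L^4_tL^4$ to $L^2_tH^{-1}$ or $L^2_tV'$. The contraction principle therefore gives unique local solutions of both problems, which continue as long as their $L^4_tL^4$ norm is finite. Testing with the negative part of $c_i$ shows that $c_i\ge0$ is preserved.

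\begin{prop}\label{prop:abs}
There is a constant $M$, and for each $R$ there are constants $T_R$ and $C_R$, with the following property. For every admissible $u$ and all $c(0)\ge0$ with $\|c(0)\|\le R$, the solution of \eqref{np} is global, and
\[
\sup_{t\ge0}\|c(t)\|\le C_R,\qquad \sup_{t\ge T_R}\|c(t)\|_{L^4}\le M.
\]
\end{prop}

\begin{proof}
Let $K=\max_i\max\gamma_i$. The functions $y_i=(c_i-K)_+$ and $g_i=(\sqrt{c_i}-\sqrt K)_+$ vanish on $\pa\OO$.

\step{Step 1. Truncated entropy.} Let $\mathfrak h(s)=\int_0^s\log_+(r/K)\,dr$ and $\mathcal E=\sum_iD_i^{-1}\int\mathfrak h(c_i)$. Test \eqref{np} with $D_i^{-1}\log_+(c_i/K)$. The transport term vanishes, and we obtain
\[
\frac{d\mathcal E}{dt}+4\sum_i\|\na g_i\|^2=-\sum_iz_i\int\na\Phi\cdot\na y_i=-\int\rho\sum_iz_iy_i\le-\frac12\|\rho\|^2+C.
\]
The last step holds because $\rho-\sum_iz_iy_i=\sum_iz_i\min(c_i,K)$ is bounded.

Since $\mathfrak h(c_i)\le C(1+g_i^4)$, we have $\sqrt{\mathcal E}\le C(1+\sum_i\|\na g_i\|^2)$. Hence $\mathcal E\le C_R$ at all times, and $\mathcal E\le C$ after a time depending only on $R$. Moreover, $\|g_i\|^2\le C(1+\mathcal E)$ and $\|y_i\|^2\le C(1+\|g_i\|^2\|\na g_i\|^2)$. It follows that
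\[
\int_t^{t+1}\Big(\|\rho\|^2+\sum_i\|y_i\|^2\Big)\,ds
\]
is bounded by $C_R$ for all $t$, and by $C$ after that time.

\step{Step 2. $L^2$ and $L^4$ bounds.} Let $q\in\{2,4\}$ and test with $y_i^{q-1}$, after the usual truncation if $q=4$. The migration term equals
\[
-\mu_i\int\rho\Big(\frac{q-1}{q}\,y_i^q+Ky_i^{q-1}\Big)\le C\|\rho\|\big(1+\|y_i^{q/2}\|\,\|\na y_i^{q/2}\|\big).
\]
Therefore
\[
\frac d{dt}\|y_i\|_{L^q}^q+D_i\|\na y_i^{q/2}\|^2\le C(1+\|\rho\|^2)(1+\|y_i\|_{L^q}^q).
\]
For $q=2$, the ordinary and uniform Gronwall lemmas, together with Step 1, bound $\|y_i\|$ by $C_R$ at all times and by $C$ eventually. This also bounds $\int_t^{t+1}\|y_i\|_{L^4}^4$. The uniform Gronwall lemma with $q=4$ then gives $M$. Finally, $\na\Phi$ is bounded in $L^4$, so testing with $c_i-\Gamma_i$ bounds $c$ in $L^2_tH^1$ on finite intervals. The solution is thus global.
\end{proof}

Let $\mathcal C$ be the set of data $c(0)\ge0$ such that $\sup_{t\ge0}\|c(t)\|_{L^4}\le M$ for \emph{every} admissible $u$, and put
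\[
\XX=H\times\mathcal C.
\]
The set $\mathcal C$ is closed in $L^2$, by continuous dependence and Fatou's lemma. Since admissible velocities can be concatenated, $\mathcal C$ is forward invariant, and Proposition \ref{prop:abs} gives $c(T_R)\in\mathcal C$ whenever $\|c(0)\|\le R$. On $\XX$ we have $\|c\|_{L^4}+\|\na\Phi\|_{L^\infty}\le C$.

\subsection{The Solution Map and Moment Bounds}

Let $\om$ and $\om'$ be two solutions driven by the same path. The differences $v=u'-u$, $\xi=c'-c$ and $\Psi=\Phi'-\Phi=(-\Delta)^{-1}\sum_iz_i\xi_i$ satisfy
\begin{equation}\label{diff}
\begin{aligned}
&\pa_tv+Av+B(u',v)+B(v,u)=-\mathcal P\Big(\sum_iz_i\xi_i\na\Phi+\rho'\na\Psi\Big),\\
&\pa_t\xi_i+u\cdot\na\xi_i-D_i\Delta\xi_i=\dv F_i,\qquad F_i=\mu_i(\xi_i\na\Phi+c_i'\na\Psi)-c_i'v.
\end{aligned}
\end{equation}
The \emph{linearized system} is \eqref{diff} with the primes removed.

\begin{Thm}\label{thm:wp}
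For $\om_0\in\HH_+$ and $w\in E_T$, there is a unique solution on $[0,T]$. Its value $S_T(\om_0,w)$ at time $T$ is the restriction of a $C^1$ map defined on an open subset of $\HH\times E_T$. The operator $D_\om S_T$ is compact. The map $S_T$ sends the product of a bounded subset of $\HH_+$ and a compact subset of $E_T$ to a relatively compact set.
\end{Thm}

\begin{proof}
By Proposition \ref{prop:abs}, $\rho\na\Phi$ is bounded in $L^{4/3}$, hence in $V'$. The standard energy estimate for $u-w$ then gives global existence. The linearized system has coefficients in $L^4_tL^4$, so it is uniquely solvable in the energy space. The implicit function theorem gives the $C^1$ extension.

For compactness, take bounded initial data and convergent paths. The solutions are bounded in the energy space. By the Aubin-Lions lemma, a subsequence converges in $\HH$ at some time $s\in(0,T)$. Continuity of the flow from $s$ to $T$ gives convergence at time $T$. The same argument applies to the linearized system.
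\end{proof}

The S-NPNS system thus defines a Feller semigroup $\PP_t$ on $\HH_+$, which leaves $\XX$ invariant.

\begin{prop}\label{prop:mom}
There are $\eta,a_0>0$ and $\theta,\sigma\in(0,1)$ such that the functions
\[
\VV(\om)=e^{\eta\|u\|^2},\qquad \varrho(\om,\om')=\|\om-\om'\|^\theta\,\VV(\om)\VV(\om')
\]
satisfy the following bounds for $\om_0,\om_0'\in\XX$, with constants independent of $n$. For $t\ge0$,
\begin{equation}\label{lyap}
\E\VV(\om(t))\le C\,\VV(\om_0)^{e^{-a_0t}},\qquad \E\VV(\om(t))^2\le C_*\VV(\om_0)^2.
\end{equation}
If the two solutions are driven by the same noise, then for $t\ge1$,
\begin{equation}\label{sync}
\big(\E\varrho(\om(t),\om'(t))^2\big)^{1/2}\le C_t\,\|\om_0-\om_0'\|^\theta\big(\VV(\om_0)\VV(\om_0')\big)^\sigma\le C_t\,\varrho(\om_0,\om_0').
\end{equation}
\end{prop}

\begin{proof}
On $\XX$, the right-hand side of the first equation in \eqref{diff} is bounded in $L^2$ by $C\|\xi\|$, and
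\begin{equation}\label{Fbound}
\|F_i\|\le C(\|\xi\|+\|v\|_{L^4}).
\end{equation}
The energy estimate for \eqref{diff} therefore gives
\begin{equation}\label{lip}
\|\om(t)-\om'(t)\|\le G_t\|\om_0-\om_0'\|,\qquad G_t=\exp\Big(C_0t+C_0\int_0^t\|\na u\|^2\,ds\Big).
\end{equation}
By It\^o's formula,
\[
d\|u\|^2+\tfrac32\|\na u\|^2\,dt\le C\,dt+2(u,dW_n).
\]
The quadratic variation of the last term is at most $C\|\na u\|^2dt$. Use the exponential supermartingale inequality, and apply It\^o's formula to $s\mapsto\exp(\eta'e^{-a_0(t-s)}\|u(s)\|^2)$. For small $a_0,\eta_0>0$ and all $0<\eta'\le\eta_0$, we obtain
\begin{equation}\label{expmom}
\E e^{\eta'\int_0^t\|\na u\|^2}\le e^{\eta'\|u_0\|^2+Ct},\qquad \E e^{\eta'\|u(t)\|^2}\le C\exp\big(\eta'e^{-a_0t}\|u_0\|^2\big).
\end{equation}
Take $\eta=\eta_0/6$ and $\sigma=(1+e^{-a_0})/2$, and choose $\theta$ with $\theta C_0\le\eta(1-\sigma)$. Then \eqref{lyap} follows at once. Estimate \eqref{sync} follows from \eqref{lip}, \eqref{expmom} and H\"older's inequality with three equal exponents.
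\end{proof}

For $\om_0\in\HH_+$ with $\|\om_0\|\le R$, the force is bounded in $V'$ by $C_R$. The same computation then gives
\begin{equation}\label{enter}
\om(T_R)\in\XX,\qquad \E\VV(\om(T_R))\le C_R.
\end{equation}
The paths $W_n=P_nW$ converge to $W$ in $E_1$, so their laws are tight. Theorem \ref{thm:wp} and \eqref{expmom} thus yield the following fact.
\begin{itemize}
\item[(K)] Given a bounded subset of $\XX$ and $\eps>0$, there are a compact set $\mathcal K\subset\XX$ and a constant $\ell$ such that the event $\{\om(1)\in\mathcal K,\ G_1\le\ell\}$ has probability at least $1-\eps$, for all $n$ and all $\om_0$ in that subset.
\end{itemize}

\section{Exponential Ergodicity for General Dirichlet Data}\label{sec:erg}

From now on, the data are assumed not to be exceptional.

\begin{Thm}\label{main}
Suppose that the data are not exceptional in the sense of Definition \ref{def:exc}, and let $(b_k)$ satisfy \eqref{noise}. There is an integer $n_0$ such that the following hold whenever $n_0\le n\le\infty$.
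\begin{enumerate}
\item The S-NPNS system has exactly one invariant probability measure $\pi$ on $\HH_+$. There is $\kappa>0$ such that, for every $R$,
\[
\WW\big(\PP_t(\om_0,\cdot),\pi\big)\le C_Re^{-\kappa t}\qquad\text{for all }t\ge0\text{ and }\om_0\in\HH_+\text{ with }\|\om_0\|\le R.
\]
\item For every $\om_0\in\HH_+$ and every bounded Lipschitz function $\varphi$,
\[
\frac1T\int_0^T\varphi(\om(t))\,dt\longrightarrow\int\varphi\,d\pi\qquad\text{almost surely.}
\]
\item If $n=\infty$ and the $\gamma_i$ are not neutral constants, then the image of $\pi$ under any finite-rank orthogonal projection of $\HH$ is absolutely continuous with respect to Lebesgue measure.
\end{enumerate}
\end{Thm}

The theorem rests on three propositions. At a point $(\om_0,w)$, write $\mathcal J=D_\om S_T$ and $\mathcal A=D_wS_T$. Let $\Pi$ be the orthogonal projection onto the closure of $\mathcal AE_T^0$ in $\HH$.

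\begin{prop}[Nondegeneracy]\label{prop:hor}
There are $C,\kappa_0>0$ such that, for every $T\ge1$, almost every path $w$ of $W$, and every $\om_0\in\XX$,
\[
\|(I-\Pi)\mathcal J\|\le Ce^{-\kappa_0T}.
\]
If the $\gamma_i$ are not neutral constants, then $\Pi=I$.
\end{prop}

\begin{prop}[Local contraction]\label{prop:loc}
There are $t_1,L\ge1$ and $n_1<\infty$ such that, with $\dd=1\wedge L\varrho$,
\[
\WW_\dd\big(\PP_{t_1}(\om,\cdot),\PP_{t_1}(\om',\cdot)\big)\le\tfrac12\,\dd(\om,\om')
\]
for all $n\ge n_1$ and all $\om,\om'\in\XX$ with $\dd(\om,\om')<1$.
\end{prop}

\begin{prop}[Irreducibility]\label{prop:irr}
There are $n_2<\infty$ and a bounded curve $\om^*:[0,\infty)\to\XX$ with the following property. For $n\ge n_2$ and $R,\eps>0$, and for all sufficiently large $t$,
\[
\inf_{\om\in\XX,\ \|\om\|\le R}\PP_{t+1}\big(\om,\{\om':\|\om'-\om^*(t)\|<\eps\}\big)>0.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
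Let $n_0=\max(n_1,n_2)$.

\step{Step 1. Contraction on $\XX$.} By \eqref{lyap}, there is $K_0$ such that $\PP_t\VV\le\VV/8+K_0$ for all $t\ge1$. Choose $\eps$ so small that $\dd\le\frac12$ on each ball of radius $\eps$ centered on the curve $\om^*$. Let $t_2$ be a large multiple of $t_1$. Proposition \ref{prop:irr} and the independent coupling give $p_0>0$ such that
\[
\WW_\dd\big(\PP_{t_2}(\om,\cdot),\PP_{t_2}(\om',\cdot)\big)\le1-p_0\qquad\text{if }\VV(\om)+\VV(\om')\le8K_0.
\]
By \eqref{convex} and Proposition \ref{prop:loc}, $\PP_{t_1}$ does not increase $\WW_\dd$. Hence Proposition \ref{prop:loc} also holds with $t_2$ in place of $t_1$, and Lemma \ref{lem:harris} applies to $\PP_{t_2}$. The cost in that lemma lies between $1\wedge\|\om-\om'\|$ and $C(\VV(\om)+\VV(\om'))$. Using \eqref{lyap} for intermediate times, we obtain
\begin{equation}\label{gap}
\WW(\nu\PP_t,\nu'\PP_t)\le Ce^{-\kappa t}\int\VV\,d(\nu+\nu')
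\end{equation}
for all probability measures $\nu,\nu'$ on $\XX$.

\step{Step 2. The invariant measure.} Take $\nu=\delta_\om$ and $\nu'=\PP_s(\om,\cdot)$ in \eqref{gap}. Then $\PP_t(\om,\cdot)$ is Cauchy as $t\to\infty$. Its limit $\pi$ is carried by $\XX$, is independent of $\om$, and is invariant by the Feller property. Moreover,
\begin{equation}\label{rate}
\WW(\PP_t(\om,\cdot),\pi)\le C\,\VV(\om)e^{-\kappa t},\qquad\om\in\XX.
\end{equation}
Together with \eqref{enter}, this gives the estimate in (1). Uniqueness follows by dominated convergence.

\step{Step 3. Time averages and densities.} Suppose $\int\varphi\,d\pi=0$. By the Markov property, \eqref{rate}, \eqref{lyap} and \eqref{enter},
\[
|\E\,\varphi(\om(s))\varphi(\om(t))|\le Ce^{-\kappa(t-s)}\qquad\text{for }t\ge s\ge T_R.
\]
The time average over $[0,T]$ therefore has second moment $O(1/T)$. It tends to zero almost surely along $T=k^2$, and hence along all $T$, since $\varphi$ is bounded. This proves (2).

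For (3), we use the Bouleau-Hirsch criterion \cite[Section 2.1]{Nu}: a $C^1$ map from Wiener space to $\R^m$ has an absolutely continuous law if its derivative along the Cameron-Martin space is almost surely onto. Since $\Pi=I$, this applies to each finite-rank projection of $S_1(\om,W)$ with $\om\in\XX$. We conclude from $\pi=\pi\PP_1$.
\end{proof}

\section{Nondegeneracy of the Linearized System}\label{sec:hor}

In this section we prove Proposition \ref{prop:hor}.

\subsection{The Adjoint System}

Let $D(A^\infty)=\bigcap_mD(A^m)$, which is a separable Fr\'echet space. Call a path of $W$ \emph{good} if it belongs to $C^{2/5}([0,T];D(A^m))$ for all $m$ and has the following property: for every rational $t\in(0,T)$ and every $v\in D(A^\infty)$, there is a sequence $\eps_j\downarrow0$ with
\begin{equation}\label{rough}
\eps_j^{-1/2}\big(W(t+\eps_j)-W(t)\big)\longrightarrow v\quad\text{in }D(A^\infty).
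\end{equation}
Almost every path is good. Indeed, each variable $2^{j/2}(W(t+2^{-j})-W(t))$ has the law of $W(1)$, which has full support because all $b_k\ne0$. So the event that these variables visit a given nonempty open set infinitely often has positive probability. By Blumenthal's law its probability is one, and it suffices to consider a countable base.

Fix a good path and $\om_0\in\XX$. Let $(\bar v,\psi)$ solve the adjoint of the linearized system, with a terminal value orthogonal to $\mathcal AE_T^0$. The operator $\mathcal J^*$ sends this terminal value to $(\bar v,\psi)(0)$. For $h\in E_T^0$, the vector $\mathcal Ah$ is the endpoint of the linearized solution with zero data and velocity forcing $\pa_th$. Hence $\int_0^T(\bar v,\pa_th)\,dt=0$ for all such $h$, and so $\bar v\equiv0$.

Write $\DD=\pa_t+u\cdot\na$. The Nernst-Planck equations and the ionic part of the adjoint system now read
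\begin{align}
\DD c_i&=\mathcal N_i:=D_i\Delta c_i+\mu_i(\na\Phi\cdot\na c_i-\rho c_i),\label{ceq}\\
\DD\psi_i&=\mathcal M_i:=-D_i\Delta\psi_i+\mu_i\na\Phi\cdot\na\psi_i-z_i\chi,\qquad\psi_i|_{\pa\OO}=0,\label{psieq}
\end{align}
where
\[
\chi=(-\Delta)^{-1}\dv Q,\qquad Q=\sum_i\mu_ic_i\na\psi_i.
\]
The velocity part of the adjoint system says that $\sum_i\int c_iv\cdot\na\psi_i=0$ for all $v\in V$. For $a\in\R^N$, set
\[
\Omega_a=\sum_ia_i\{c_i,\psi_i\}.
\]
Choosing $v=\na^\perp\zeta$ with $\zeta\in C_c^\infty(\OO)$, we get
\begin{equation}\label{start}
\Omega_{(1,\dots,1)}=0\quad\text{on }\OO\times(0,T).
\end{equation}
Note that $\curl Q=\Omega_\mu$. By Lemma \ref{lem:reg}, all these functions are smooth in $x\in\OO$ for $0<t<T$. By the strong maximum principle, $c_i>0$ there.

\begin{lem}\label{lem:A}
Let $I\subset(0,T)$ be an open interval such that $\rho(t)$ is nonconstant in $x$ for every $t\in I$. Then $\psi(t)=0$ for some $t\in I$.
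\end{lem}

\begin{lem}\label{lem:B}
Suppose that $\rho(t)$ is constant in $x$ for every $t$ in some open interval. Then the $\gamma_i$ are neutral constants.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:hor}]
Suppose that the $\gamma_i$ are not neutral constants. By Lemma \ref{lem:B}, the open set of times at which $\rho$ is nonconstant is dense in $(0,T)$. By Lemma \ref{lem:A}, $\psi$ vanishes at times arbitrarily close to $T$. Hence the terminal value is zero, and $\Pi=I$.

Now let the $\gamma_i$ be neutral constants. Since $\|(I-\Pi)\mathcal J\|=\|\mathcal J^*(I-\Pi)\|$, it suffices to prove that $\|\psi(0)\|\le Ce^{-\kappa_0T}\|\psi(T)\|$. If $\rho(t)$ is nonconstant for some $t\in(0,T)$, then Lemma \ref{lem:A} and uniqueness for \eqref{psieq} give $\psi(0)=0$.

Otherwise $\rho\equiv0$ and $\Phi$ is harmonic. Then $c_i-\gamma_i$ solves an advection-diffusion equation with zero boundary values and the divergence-free drift $u-\mu_i\na\Phi$. It decays exponentially in $L^2$, and hence in $L^3$ by interpolation, uniformly in $u$. Equation \eqref{psieq} is the adjoint of the linearized ionic equations with $v=0$. Testing those equations with $\xi_i/(D_i\gamma_i)$ gives
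\[
\frac d{dt}\sum_i\frac{\|\xi_i\|^2}{2D_i\gamma_i}+\sum_i\frac{\|\na\xi_i\|^2}{\gamma_i}+\Big\|\sum_iz_i\xi_i\Big\|^2=-\sum_i\frac{z_i}{\gamma_i}\int(c_i-\gamma_i)\na\Psi\cdot\na\xi_i\le C\|c-\gamma\|_{L^3}\|\xi\|\|\na\xi\|.
\]
The Poincar\'e and Gronwall inequalities yield $\|\xi(T)\|\le Ce^{-\kappa_0T}\|\xi(0)\|$. The bound on $\psi(0)$ follows by duality.
\end{proof}

\subsection{Differentiation in the Direction of the Noise}

Fix a rational $t\in(0,T)$ and $\zeta\in C_c^\infty(\OO)$. Choose $\eps_j$ as in \eqref{rough} for $v=\na^\perp\zeta\in D(A^\infty)$. Let $\mathcal S=C^\infty(\OO)$, with the topology of locally uniform convergence of all derivatives. For a $C^1$ path $F$ in $\mathcal S$, define
\[
\delta F=\lim_{j\to\infty}\eps_j^{-1/2}\big(\pa_tF(t+\eps_j)-\pa_tF(t)\big)
\]
whenever the limit exists in $\mathcal S$. The operation $\delta$ is linear, commutes with spatial derivatives, and obeys the Leibniz rule. If $F$ is constant in time near $t$, then $\delta F=0$.

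\begin{lem}\label{lem:delta}
The paths $c,\psi,\Phi,\chi$ are $C^1$ in $\mathcal S$, and
\begin{gather*}
\delta c_i=-\{\zeta,c_i\},\qquad\delta\psi_i=-\{\zeta,\psi_i\},\\
\delta\Phi=-(-\Delta)^{-1}\{\zeta,\rho\},\qquad\delta\chi=\na^\perp\zeta\cdot Q+(-\Delta)^{-1}\dv(\Omega_\mu\na\zeta).
\end{gather*}
\end{lem}

\begin{proof}
Write $\pa_tc_i=-W\cdot\na c_i-(u-W)\cdot\na c_i+\mathcal N_i$. By Lemma \ref{lem:reg}, every ingredient other than $W$ is H\"older continuous in time with an exponent $\beta>\frac12$. So only the increment of $W$ contributes to $\delta c_i$, and the limit holds both in $\mathcal S$ and in $L^2(\OO)$. The same is true for $\psi_i$. Global and interior elliptic estimates give the statement for $\Phi$.

For $\chi$, consider the bilinear map
\[
\mathfrak b(g,h)=(-\Delta)^{-1}\dv(g\na h)=-gh-(-\Delta)^{-1}\dv(h\na g),\qquad g\in H^2,\ h\in H^2\cap H^1_0.
\]
The first formula extends $\mathfrak b$ boundedly from $L^2\times(H^2\cap H_0^1)$ to $L^2$. The second extends it boundedly from $H^2\times L^2$ to $L^2$. Since $c,\psi\in C^1_tL^2\cap C^\beta_tH^2$, the path $\chi=\sum_i\mu_i\mathfrak b(c_i,\psi_i)$ is $C^1$ in $L^2$, and $\delta\chi=(-\Delta)^{-1}\dv\delta Q$ in $L^2$. Interior estimates for $-\Delta\chi=\dv Q$ upgrade both statements to $\mathcal S$. Finally, $-\delta Q$ is the Lie derivative of the one-form $Q$ along $\na^\perp\zeta$. Cartan's formula gives $\delta Q=-\na(\na^\perp\zeta\cdot Q)+\Omega_\mu\na\zeta$.
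\end{proof}

Consequently, if a polynomial $F$ in $c,\psi,\Phi,\chi$ and their spatial derivatives vanishes on $\OO\times I$, then $\delta F=0$ for every rational $t\in I$ and every $\zeta$. Identities obtained in this way at rational times extend to all of $I$ by continuity.

\subsection{Separation of the Species}

\begin{proof}[Proof of Lemma \ref{lem:A}]
Let $\mathcal Z=\{a\in\R^N:\Omega_a=0\text{ on }\OO\times I\}$. This is a linear space, and it contains $(1,\dots,1)$ by \eqref{start}. For $a\in\mathcal Z$, put $\rho_a=\sum_ia_iz_ic_i$. Applying $\DD$ to $\Omega_a=0$ and using \eqref{lie}, we find
\begin{equation}\label{Fa}
0=F_a:=\sum_ia_iD_i\big(\{\Delta c_i,\psi_i\}-\{c_i,\Delta\psi_i\}\big)+\dv(\Omega_{a\mu}\na\Phi)-\sum_ia_i\mu_i\{\rho c_i,\psi_i\}-\{\rho_a,\chi\}.
\end{equation}

\step{Step 1. Distant stirring: $a\in\mathcal Z$ implies $a\mu\in\mathcal Z$.} Fix a rational $t\in I$ and a point $x\in\OO$. Let $\zeta$ be supported in $\OO\setminus\{x\}$. Near $x$ we have $\delta c=\delta\psi=0$, while $\delta\Phi$ and $\delta\chi$ are the harmonic functions
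\[
\delta\Phi(x)=-\int\zeta(y)\,\na^\perp\rho(y)\cdot\na_y\mathsf G(x,y)\,dy,\qquad\delta\chi(x)=\int\zeta(y)\,\na\Omega_\mu(y)\cdot\na_y\mathsf G(x,y)\,dy.
\]
Thus $0=\delta F_a=\na\Omega_{a\mu}\cdot\na\delta\Phi-\na^\perp\rho_a\cdot\na\delta\chi$ at $x$. Since $\zeta$ is arbitrary, for all $x\ne y$ we have
\begin{equation}\label{twopoint}
\sum_{j,l=1}^2\Big(\pa_j\Omega_{a\mu}(x)\,(\na^\perp\rho)_l(y)+(\na^\perp\rho_a)_j(x)\,\pa_l\Omega_\mu(y)\Big)\,\pa_{x_j}\pa_{y_l}\mathsf G(x,y)=0.
\end{equation}

First take $a=(1,\dots,1)$, and let $y\to x$ along a unit vector $e$. Then $2\pi|x-y|^2\pa_{x_j}\pa_{y_l}\mathsf G\to\delta_{jl}-2e_je_l$. With $X=\na\Omega_\mu(x)$ and $Y=\na^\perp\rho(x)$, we get
\[
X\cdot Y=2(X\cdot e)(Y\cdot e)\qquad\text{for all unit vectors }e.
\]
If $Y\ne0$, the choice $e\perp Y$ gives $X\cdot Y=0$, and then $X=0$. Hence $\na\Omega_\mu=0$ on the nonempty open set $\mathcal U=\{\na\rho(t)\ne0\}$.

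Now take any $a\in\mathcal Z$ and $y\in\mathcal U$. The second term in \eqref{twopoint} vanishes. Suppose that $\na\Omega_{a\mu}\not\equiv0$. It is then nonzero at two distinct points $x_1$ and $x_2$. For $m=1,2$, the function
\[
H_m(y)=\na\Omega_{a\mu}(x_m)\cdot\na_x\mathsf G(x_m,y)
\]
is harmonic in $\OO\setminus\{x_m\}$ and has a dipole singularity at $x_m$. By \eqref{twopoint}, $\na H_1$ and $\na H_2$ are both parallel to $\na\rho$ on $\mathcal U\setminus\{x_1,x_2\}$. So the meromorphic function
\[
\frac{(\pa_1-\mathrm i\pa_2)H_1}{(\pa_1-\mathrm i\pa_2)H_2}
\]
is real on a nonempty open subset of $\OO$, and is therefore constant. This is impossible, because it has a pole at $x_1$. Thus $\Omega_{a\mu}$ is constant in $x$. Its integral is zero because $\psi_i\in H^1_0$. Hence $a\mu\in\mathcal Z$.

\step{Step 2. Local stirring: $a\in\mathcal Z$ implies $aD^2\in\mathcal Z$.} Fix $x_0\in\OO$, a unit vector $k$, and a cutoff $\vartheta$ equal to one near the origin. Take
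\[
\zeta(x)=\tfrac1{24}\big(k\cdot(x-x_0)\big)^4\,\vartheta\big((x-x_0)/r\big),\qquad r\to0.
\]
Then $\zeta\to0$ in $C^{3,1/2}$, and its fourth derivative at $x_0$ is $k^{\otimes4}$. By Lemma \ref{lem:delta} and Schauder estimates, $\delta c$, $\delta\psi$, $\delta\Phi$ and $\delta\chi$ tend to zero in $C^2$ near $x_0$. At $x_0$,
\begin{equation}\label{symbol}
\na\Delta\,\delta c_i=-(k^\perp\cdot\na c_i)\,k,\qquad\na\Delta\,\delta\psi_i=-(k^\perp\cdot\na\psi_i)\,k.
\end{equation}
Only the first sum in \eqref{Fa} contains third derivatives. In the limit $r\to0$, the identity $\delta F_a(x_0)=0$ becomes
\[
-2\sum_ia_iD_i(k^\perp\cdot\na c_i)(k^\perp\cdot\na\psi_i)=0.
\]
As $k$ and $x_0$ are arbitrary, polarization gives
\begin{equation}\label{symm}
\sum_ia_iD_i\big(\na c_i\otimes\na\psi_i+\na\psi_i\otimes\na c_i\big)=0\quad\text{on }\OO\times I.
\end{equation}

Apply $\DD$ to the $(1,1)$ entry of \eqref{symm}. The commutator $[\DD,\pa_1]=-\pa_1u\cdot\na$ contributes a contraction of \eqref{symm} with $\pa_1u$, which vanishes. Therefore
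\[
\sum_ia_iD_i\big(\pa_1\mathcal N_i\,\pa_1\psi_i+\pa_1c_i\,\pa_1\mathcal M_i\big)=0.
\]
The terms with third derivatives are $\sum_ia_iD_i^2(\pa_1\Delta c_i\,\pa_1\psi_i-\pa_1c_i\,\pa_1\Delta\psi_i)$. Apply $\delta$ with the same $\zeta$ and with $k=(1,0)$, and let $r\to0$. By \eqref{symbol},
\[
0=\sum_ia_iD_i^2\big(-\pa_2c_i\,\pa_1\psi_i+\pa_1c_i\,\pa_2\psi_i\big)=\Omega_{aD^2}.
\]

\step{Step 3. Unique continuation.} The pairs $(\mu_i,D_i^2)$ are distinct. Steps 1 and 2 and polynomial interpolation therefore give $\mathcal Z=\R^N$. By \eqref{symm}, for each $i$ and at each point of $\OO\times I$, either $\na c_i=0$ or $\na\psi_i=0$.

Consider the open set $\widetilde{\mathcal U}=\{(x,t)\in\OO\times I:\na\rho\ne0\}$. Suppose that $\na\psi_i\ne0$ at one of its points. Then $\na c_i=0$ in a space-time neighborhood of that point, and the gradient of \eqref{ceq} gives $\mu_ic_i\na\rho=0$ there. This contradicts $c_i>0$. Hence all $\na\psi_i$ vanish on $\widetilde{\mathcal U}$. The gradient of \eqref{psieq} shows that $\na\chi$ vanishes there too.

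The field $Z=Q+\na\chi$ satisfies $\dv Z=0$ and $\curl Z=\Omega_\mu=0$, so its components are harmonic. For each $t\in I$, it vanishes on a nonempty open set. Therefore
\[
\na\chi=-\sum_j\mu_jc_j\na\psi_j\quad\text{on }\OO\times I.
\]
This removes the nonlocal term from the gradient of \eqref{psieq}. With $y=(\na\psi_1,\dots,\na\psi_N)$, we have
\[
|\pa_t\na\psi_i+D_i\Delta\na\psi_i|\le C(|y|+|\na y|)
\]
on compact subsets of $\OO\times I$, and $y=0$ on $\widetilde{\mathcal U}$. By Lemma \ref{lem:uc}, $y(\cdot,t)=0$ for some $t\in I$. Since $\psi(t)\in H^1_0$, we conclude that $\psi(t)=0$.
\end{proof}

\subsection{States with Constant Charge Density}

\begin{proof}[Proof of Lemma \ref{lem:B}]
Let $I$ be the given interval. On $I$, the density $\rho$ equals its boundary value $\rho_0=\sum_iz_i\gamma_i$, which must be constant. Hence $\Phi$ does not depend on $t\in I$, and $\delta\Phi=0$. Put $s_a=\sum_ia_ic_i$ and
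\[
\mathcal Z'=\{a\in\R^N:\na s_a=0\text{ on }\OO\times I\}.
\]
Then $z\in\mathcal Z'$. If $a\in\mathcal Z'$, then $s_a$ equals its boundary value, so it is constant in time as well. By \eqref{ceq},
\begin{equation}\label{const}
\Delta s_{aD}+\na\Phi\cdot\na s_{a\mu}-\rho_0s_{a\mu}=0.
\end{equation}
Applying $\delta$, we obtain, for every $\zeta$,
\[
\Delta\{\zeta,s_{aD}\}+\na\Phi\cdot\na\{\zeta,s_{a\mu}\}-\rho_0\{\zeta,s_{a\mu}\}=0.
\]
The left-hand side is a differential operator in $\zeta$, so all its coefficients vanish. Its third-order symbol is $|k|^2k^\perp\cdot\na s_{aD}$. Hence $aD\in\mathcal Z'$, and the first term is absent. The second-order symbol is then $(k\cdot\na\Phi)(k^\perp\cdot\na s_{a\mu})$. So at each point, either $\na\Phi=0$ or $\na s_{a\mu}=0$.

Now \eqref{const} reduces to $\rho_0s_{a\mu}=0$. For $a=z$ we have $s_{z\mu}=\sum_iD_iz_i^2c_i>0$. Thus $\rho_0=0$, and $\Phi$ is harmonic.

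If $\Phi_b$ is not constant, then $\na\Phi\ne0$ on a dense set, so $\mathcal Z'$ is also invariant under multiplication by $\mu$. The pairs $(D_i,\mu_i)$ are distinct and all $z_i\ne0$, so $\mathcal Z'=\R^N$. Hence every $\gamma_i$ is constant.

If $\Phi_b$ is constant, then invariance under multiplication by $D$ gives condition (3) of Definition \ref{def:exc}. Conditions (1) and (2) hold as well. Since the data are not exceptional, every $\gamma_i$ is constant.
\end{proof}

\section{Local Contraction}\label{sec:loc}

The argument of this section follows the scheme of \cite{KNS,LLL,LL}, in which a compact derivative is compensated by a finite-dimensional shift of the noise. We include the proof because we need constants that are uniform in $n$.

\begin{proof}[Proof of Proposition \ref{prop:loc}]
Let $C_*$ and $C_t$ be the constants of Proposition \ref{prop:mom}. Choose $q>0$ with $C_1C_*q^\theta\le\frac14$. Then choose $T\ge1$ so large that the bound in Proposition \ref{prop:hor} is less than $q$. Set $t_1=T+1$.

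\step{Step 1. Shifts of the noise.} Let $\mathcal K\subset\XX$ be compact and let $\eps>0$. Fix $\bar\om\in\mathcal K$ and a good path $\bar w$. Since $\mathcal J$ is compact and $\|(I-\Pi)\mathcal J\|<q$, there is a finite-rank operator $\mathcal R:\HH\to E_T^0$ with $\|\mathcal J+\mathcal A\mathcal R\|<q$. Because $S_T$ is $C^1$,
\begin{equation}\label{shift}
\|S_T(\om',w+\mathcal R(\om'-\om))-S_T(\om,w)\|\le q\|\om'-\om\|
\end{equation}
for all $\om,\om'$ near $\bar\om$ and all $w$ in a ball of some radius $2\bar r$ about $\bar w$.

Take a compact set of good paths of probability greater than $1-\eps$. Cover it by finitely many of the balls of radius $\bar r$, with centers $w_j$, radii $r_j$ and operators $\mathcal R_j$. There are Lipschitz functions $\alpha_j\ge0$ on $E_T$, supported in the doubled balls, such that $\alpha_0:=1-\sum_{j\ge1}\alpha_j$ is nonnegative and vanishes on the cover.

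Let $\mathbf P_n$ be the law of $W_n$. The cover is open and $W_n\to W$, so $\int\alpha_0\,d\mathbf P_n\le\eps$ for large $n$. For large $n$, all the $\mathcal R_j$ also take values in paths in $P_nH$. This construction serves a neighborhood of $\bar\om$, and finitely many such neighborhoods cover $\mathcal K$. We thus obtain $n_1$ and $r>0$ such that it applies whenever $n\ge n_1$, $\om\in\mathcal K$, $\om'\in\XX$ and $\|\om'-\om\|\le r$.

\step{Step 2. The coupling.} For such $\om,\om'$, let $h_0=0$ and $h_j=\mathcal R_j(\om'-\om)$. Draw a pair $(J,w)$ with law $\alpha_j(w)\mathbf P_n(dw)$, so that $w$ has law $\mathbf P_n$. By the Cameron-Martin theorem, $w+h_J$ has density
\[
\sum_{j\ge0}\alpha_j(w-h_j)\,\mathcal L_j(w)
\]
with respect to $\mathbf P_n$, where $\mathcal L_j$ is the density of the shift by $h_j$. The Cameron-Martin norm of $h_j$ is at most $C\|\om'-\om\|$, uniformly in $n\ge n_1$, and the $\alpha_j$ are Lipschitz. So this density differs from $1$ by at most $C'\|\om'-\om\|$ in $L^1(\mathbf P_n)$. By maximal coupling, there is a path $w'$ with law $\mathbf P_n$ that equals $w+h_J$ outside an event of probability at most $C'\|\om'-\om\|$.

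Drive $\om$ by $w$ and $\om'$ by $w'$. On the event just described, use $\dd\le1$. Outside it, use \eqref{shift} and \eqref{lyap} if $J\ge1$. If $J=0$, use \eqref{sync} and the Cauchy-Schwarz inequality. This gives
\begin{equation}\label{onK}
\WW_\dd\big(\PP_T(\om,\cdot),\PP_T(\om',\cdot)\big)\le L\varrho(\om,\om')\big(C_*q^\theta+C_T\sqrt\eps\big)+C'\|\om'-\om\|,
\end{equation}
where $C'$ does not depend on $L$.

\step{Step 3. Conclusion.} Let $\om,\om'\in\XX$ with $\dd(\om,\om')<1$. If $(\VV(\om)\VV(\om'))^{1-\sigma}\ge2C_{T+1}$, the claim follows from \eqref{sync}. Otherwise $\om$ lies in a fixed bounded set. Choose $\eps$ with $2C_1C_T\sqrt\eps\le\frac18$, and take $\mathcal K$ and $\ell$ from (K). Since $\|\om-\om'\|<L^{-1/\theta}$, we have $\ell\|\om-\om'\|\le r$ when $L$ is large.

Run both solutions with the same noise up to time $1$, and apply \eqref{convex}. On the event in (K), use \eqref{onK} and \eqref{lip}. On its complement, use \eqref{sync}. By \eqref{sync} at time $1$ and the Cauchy-Schwarz inequality,
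\[
\WW_\dd\big(\PP_{t_1}(\om,\cdot),\PP_{t_1}(\om',\cdot)\big)\le L\varrho(\om,\om')\Big(C_1C_*q^\theta+2C_1C_T\sqrt\eps+\frac{C'\ell}L\Big).
\]
Here we also used $\|\om-\om'\|\le\varrho(\om,\om')$. The last factor is at most $\frac12$ once $L\ge8C'\ell$.
\end{proof}

\section{Irreducibility}\label{sec:irr}

For an admissible $u$, let $\Sigma_i^u(t,s)$ be the solution operator of $\pa_t+u\cdot\na-D_i\Delta$ with zero Dirichlet data. It is a contraction on $L^2$.

\subsection{Flows with Short Dissipation Time}

\begin{lem}\label{lem:mix}
For every $\tau>0$, there is a divergence-free field $U\in C_c^\infty((0,\tau)\times\OO)$ such that $\|\Sigma_i^U(\tau,0)\|\le\frac14$ for all $i$.
\end{lem}

\begin{proof}
\step{Step 1. Rearrangements.} Let $\mathcal G$ be the group of unitary operators on $L^2$ given by transport along divergence-free fields in $C_c^\infty((0,1)\times\OO)$. Its closure $\overline{\mathcal G}$ in the weak operator topology is closed under products. We claim that it contains the projection $\Pi_0$ onto the constants.

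Take a disc of radius $R$ whose closure lies in $\OO$. Rotate its circle of radius $r$ by the angle $s\exp(-1/(R^2-r^2))$. As $s\to\infty$, the Riemann-Lebesgue lemma shows that the corresponding operators converge weakly to an orthogonal projection. It averages over the circles of the disc and is the identity outside the disc.

By Halperin's theorem \cite{Hal}, the powers of a finite product of orthogonal projections converge strongly to the projection onto the intersection of their ranges. So $\overline{\mathcal G}$ contains the projection onto the functions that are radial in each of finitely many given discs. Let the family increase to all discs with rational centers and radii. A function that is radial in all of them has zero gradient, so these projections converge strongly to $\Pi_0$. Thus there are $\mathcal T_l\in\mathcal G$ converging weakly to $\Pi_0$.

\step{Step 2. Alternation with diffusion.} Let $\Theta_i=e^{sD_i\Delta}$, with Dirichlet conditions. Since $\Theta_i$ is compact, $\Theta_i\mathcal T_l\Theta_i\to\Theta_i\Pi_0\Theta_i$ in norm. The limit has norm $\|\Theta_i1\|^2/|\OO|$. Because $1\notin H^1_0$, we have
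\[
s^{-1}\big(|\OO|-\|\Theta_i1\|^2\big)\to\infty\qquad\text{as }s\to0.
\]
Taking $s=\tau/(3m)$ with $m$ large, and then $l$ large, we get $\|\Theta_i\mathcal T_l\Theta_i\|^m<\frac14$ for all $i$.

Speed up the field that generates $\mathcal T_l$ so that it acts during a time $s'\le s$. As $s'\to0$, the advection-diffusion operator over this time converges strongly to $\mathcal T_l$. This is seen by comparing with the transport solution for data in $C_c^\infty(\OO)$. After composition with the compact operator $\Theta_i$, the convergence is in norm. Fix a small $s'$. The field $U$ consists of $m$ cycles of rest for time $s$, stirring for time $s'$, and rest for time $s$, followed by rest until time $\tau$.
\end{proof}

\subsection{Synchronization by Finitely Many Modes}

\begin{proof}[Proof of Proposition \ref{prop:irr}]
\step{Step 1. Choice of the flow.} Let $J=[k\tau,(k+1)\tau]$. A solution of $\pa_t\xi_i+u\cdot\na\xi_i-D_i\Delta\xi_i=\dv F_i$ with zero initial and boundary data satisfies
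\begin{equation}\label{duh}
\sup_J\|\xi_i\|\le(2D_i)^{-1/2}\|F_i\|_{L^2(J;L^2)}.
\end{equation}
By \eqref{Fbound}, the contribution of the $F_i$ in \eqref{diff} to $\sup_J\|\xi\|$ is therefore at most
\[
C_\sharp\big(\sqrt\tau\,\sup_J\|\xi\|+\|v\|_{L^2(J;L^4)}\big),
\]
where $C_\sharp$ does not depend on the velocities. Fix $\tau$ with $C_\sharp\sqrt\tau\le\frac18$. Take $U$ from Lemma \ref{lem:mix}, and extend it $\tau$-periodically in time. Constants denoted by $C_U$ may depend on $U$ and $\tau$.

Let $\lambda=\lambda_{n_2}$, with $n_2$ to be chosen. Replace $dW_n$ in \eqref{ns} by the feedback $\lambda P_{n_2}(U-u)\,dt$. The resulting system is globally well posed on $\XX$, by the proof of Theorem \ref{thm:wp}. We will use the inequality $\|\na v\|^2+\lambda\|P_{n_2}v\|^2\ge\lambda\|v\|^2$. Below, $o(1)$ refers to the limit $\lambda\to\infty$ and is uniform in $k$.

\step{Step 2. The reference solution.} Let $\om^*$ be a solution of the feedback system in $\XX$ with $u^*(0)=U(0)$. The difference $\tilde u=u^*-U$ satisfies
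\[
\pa_t\tilde u+A\tilde u+\lambda P_{n_2}\tilde u+B(u^*,\tilde u)+B(\tilde u,U)=\mathcal P(f-\rho^*\na\Phi^*)-\pa_tU-AU-B(U,U).
\]
The right-hand side is bounded in $L^2$ by $C_U$. For large $\lambda$ we obtain
\[
\frac d{dt}\|\tilde u\|^2+\|\na\tilde u\|^2+\frac\lambda2\|\tilde u\|^2\le\frac{C_U}\lambda.
\]
Thus $\om^*$ is bounded, $\int_J\|\na u^*\|^2\le C_U$, and $\|\tilde u\|_{L^4(J;L^4)}=o(1)$. Solutions of the advection-diffusion equation are bounded in $L^4_tL^4$ by the $L^2$ norm of their data. Hence \eqref{duh} gives
\[
\|\Sigma_i^{u^*}((k+1)\tau,k\tau)\|\le\tfrac14+o(1).
\]

\step{Step 3. Convergence to the reference solution.} Let $\om'$ be any other solution of the feedback system in $\XX$. The difference $(v,\xi)=\om'-\om^*$ solves \eqref{diff} with $u=u^*$ and with the extra term $\lambda P_{n_2}v$ on the left. Put
\[
x_k=\|\xi(k\tau)\|,\qquad y_k=\|v(k\tau)\|,\qquad m_k=\sup_J\|\xi\|.
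\]
On $J$, the energy estimate for $v$ reads
\[
\frac d{dt}\|v\|^2+\frac12\|\na v\|^2+\frac\lambda2\|v\|^2\le C\|\na u^*\|^2\|v\|^2+\frac C\lambda m_k^2.
\]
Gronwall's inequality gives
\[
y_{k+1}^2\le C_U\big(e^{-\lambda\tau/2}y_k^2+\lambda^{-2}m_k^2\big),\qquad\sup_J\|v\|^2+\int_J\big(\|\na v\|^2+\lambda\|v\|^2\big)\le C_U(y_k^2+m_k^2).
\]
By Ladyzhenskaya's inequality, $y_{k+1}+\|v\|_{L^2(J;L^4)}\le o(1)(y_k+m_k)$. Steps 1 and 2 now yield
\[
m_k\le x_k+\tfrac18m_k+o(1)(y_k+m_k),\qquad x_{k+1}\le\big(\tfrac14+o(1)\big)x_k+\tfrac18m_k+o(1)(y_k+m_k).
\]
Since $\frac14+\frac17<\frac12$, we can fix $n_2$ so large that $x_{k+1}+y_{k+1}\le\frac12(x_k+y_k)$ for all $k$. Consequently,
\[
\|\om'(t)-\om^*(t)\|\le C\,2^{-t/\tau}\|\om'(0)-\om^*(0)\|.
\]

\step{Step 4. Positive probability.} By (K), a solution starting in $\XX\cap\{\|\om\|\le R\}$ lies in a fixed compact set $\mathcal K$ at time $1$, with probability at least $\frac12$. For large $t$, every feedback solution starting in $\mathcal K$ is within distance less than $\eps$ of $\om^*(t)$ at time $t$. Such a solution is driven by the path
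\[
w(s)=\lambda\int_0^sP_{n_2}(U-u')\,ds'.
\]
This path belongs to the support of the law of $W_n$ when $n\ge n_2$. Since $S_t$ is continuous, the probability of reaching the open $\eps$-ball about $\om^*(t)$ is positive and lower semicontinuous on $\mathcal K$. It is therefore bounded below on $\mathcal K$. The Markov property completes the proof.
\end{proof}

\appendix

\section{Regularity Along a Good Path}

\begin{lem}\label{lem:reg}
Let $\om_0\in\XX$, let the noise path be good, and let $\psi$ solve \eqref{psieq} in the energy space. There is $\beta>\frac12$ such that, on compact subintervals of $(0,T)$,
\[
u-W\in C^\beta_t(H^1\cap\mathcal S),\qquad c,\psi\in C^\beta_t(H^2\cap\mathcal S)\cap C^1_t(L^2\cap\mathcal S).
\]
Consequently $\mathcal N_i,\mathcal M_i\in C^\beta_t(L^2\cap\mathcal S)$.
\end{lem}

\begin{proof}
All statements below are local in time. Let $\mathsf L$ be $A$ or the Dirichlet operator $-D_i\Delta$. Then $D(\mathsf L^{s/2})\subset H^s$ for $s\ge0$. For $0\le s<\frac12$, the space $D(\mathsf L^{s/2})$ equals $H^s$, or $\mathcal PH^s$ in the Stokes case. We use two standard facts about the equation $\pa_ty+\mathsf Ly=g$; see \cite[Chapter 4]{Lun}.
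\begin{enumerate}
\item If $g\in L^\infty_tD(\mathsf L^a)$, then $y\in C^\beta_tD(\mathsf L^b)$ whenever $b\ge a$, $\beta\ge0$ and $\beta+b<1+a$.
\item If $g\in C^\alpha_tD(\mathsf L^a)$ with $a,\alpha>0$ and $a+\alpha<1$, then $y\in C^1_tL^2\cap C^\beta_tD(\mathsf L)$ for $\beta<\alpha+a$.
\end{enumerate}
The second follows by interpolating between $y\in C^\alpha_tD(\mathsf L^{1+a})$ and $\pa_ty\in L^\infty_tD(\mathsf L^{a+\alpha'})$, where $\alpha'<\alpha$.

\step{Step 1. Global estimates.} Since $c$ is bounded in $L^4$, the usual two-dimensional $H^1$ estimates give $u-W,\,c\in L^\infty_tH^1$. The nonlinear terms are then bounded in $L^{3/2}$, hence in $D(\mathsf L^{-1/6})$. By (1), $u,c\in L^\infty_tH^r$ for $r<\frac53$.

Multiplication by an $H^r$ function with $r>1$ preserves $H^s$ for $0\le s\le1$. So the nonlinear terms are bounded in $H^s$ for every $s<\frac12$. Using (1) again,
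\[
u-W,\ c\in C^\beta_tH^r\qquad\text{for }r\ge1,\quad r+2\beta<\tfrac52.
\]
In particular, $u-W\in C^\beta_tH^1$ for $\beta<\frac34$, and $u,c\in C^{2/5}_tH^{7/5}$. The forcing in the equation for $c_i-\Gamma_i$ therefore lies in $C^{2/5}_tH^{2/5}$. By (2), $c\in C^1_tL^2\cap C^\beta_tH^2$ for $\beta<\frac35$.

The equation for $\psi$ is linear with these coefficients, and $\|\chi\|_{H^1}\le C\|\psi\|_{H^1}$. The same steps apply to it with time reversed.

\step{Step 2. Interior estimates.} Suppose that $u,c,\psi\in L^\infty_tH^s_{loc}$ for some $s>1$. Then $\na\Phi$ and $\chi$ have at least the same regularity. The functions $c_i$ and $\psi_i$ solve forward or backward heat equations with forcing in $L^\infty_tH^{s-1}_{loc}$. The vorticity $\curl(u-W)$ solves a heat equation with forcing in $L^\infty_tH^{s-2}_{loc}$. Interior estimates for the heat operator and for the div-curl system give $u,c,\psi\in L^\infty_tH^{s+1/2}_{loc}$.

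By induction, $u$, $c$ and $\psi$ are bounded in $\mathcal S$. Interpolation with Step 1 gives H\"older continuity in $\mathcal S$, with a slightly smaller exponent $\beta>\frac12$. The equations then show that $c,\psi\in C^1_t\mathcal S$.
\end{proof}

\section{Unique Continuation}

The next lemma is classical for a single equation \cite{SS}. We indicate why it holds for systems with different diffusivities.

\begin{lem}\label{lem:uc}
Let $d_1,\dots,d_m>0$ and $y\in C^1(I;\mathcal S^m)$. Suppose that $|\pa_ty_j+d_j\Delta y_j|\le C(|y|+|\na y|)$ on each compact subset of $\OO\times I$. If $y$ vanishes near $(x_0,t_0)$, then $y(\cdot,t_0)=0$ on $\OO$.
\end{lem}

\begin{proof}
Let $\OO'\Subset\OO$ be a smooth connected domain containing $x_0$. Choose a ball $\OO_0\Subset\OO'$ and an interval $I'=(t_0-r,t_0+r)\Subset I$ such that $y=0$ on $\OO_0\times I'$.

We use the Carleman estimate of Fursikov and Imanuvilov \cite{FI}; see also \cite[Lemma 1.3]{FG}. It provides a weight
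\[
\alpha(x,t)=\frac{\Lambda_0-e^{\eta^0(x)}}{r^2-(t-t_0)^2},
\]
where $\eta^0\in C^2(\overline{\OO'})$ is positive in $\OO'$ and zero on $\pa\OO'$, and $\Lambda_0>\max e^{\eta^0}$. For all large $s$ and all $g$ vanishing on $(\pa\OO'\cup\OO_0)\times I'$,
\[
s\iint e^{-2s\alpha}(|g|^2+|\na g|^2)\le C\iint e^{-2s\alpha}|\pa_tg+d_j\Delta g|^2.
\]
The same weight serves every $d_j$, because rescaling time only multiplies $\alpha$ by a constant.

Let $\vartheta\in C_c^\infty(\OO')$ equal one on $\{\eta^0\ge\eps\}$. Apply the estimate to $g=\vartheta y_j$, sum over $j$, and absorb the lower-order terms. The remaining terms are supported in $\{\eta^0\le\eps\}$, so
\[
\iint e^{-2s\alpha}|\vartheta y|^2\le C\exp\big(-2s(\Lambda_0-e^\eps)/r^2\big).
\]
Letting $s\to\infty$ gives $y(x,t_0)=0$ wherever $\eta^0(x)>\eps$. Since $\eps$ and $\OO'$ are arbitrary, the lemma follows.
\end{proof}

\section{The Weak Harris Theorem}

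The following is a form of a theorem of Hairer, Mattingly and Scheutzow \cite[Theorem 4.8]{HMS}.

\begin{lem}\label{lem:harris}
Let $\PP$ be a Markov kernel on a Polish space, and let $\dd\le1$ be a continuous cost. Let $\VV\ge1$ be continuous, with $\PP\VV\le\VV/8+K_0$. Write $\mathcal I=\WW_\dd(\PP(\om,\cdot),\PP(\om',\cdot))$ and $S=\VV(\om)+\VV(\om')$. Suppose that
\[
\mathcal I\le\tfrac12\,\dd(\om,\om')\ \text{ when }\dd(\om,\om')<1,\qquad\mathcal I\le1-p_0\ \text{ when }S\le8K_0,
\]
where $p_0>0$. Then, for small $\beta_0>0$, the kernel $\PP$ contracts $\WW_{\tilde\dd}$ by a factor less than one, where $\tilde\dd=\sqrt{\dd\,(1+\beta_0S)}$.
\end{lem}

\begin{proof}
By \eqref{convex}, it suffices to treat Dirac masses. The Cauchy-Schwarz inequality gives
\[
\WW_{\tilde\dd}\big(\PP(\om,\cdot),\PP(\om',\cdot)\big)^2\le\mathcal I\,\big(1+\beta_0S/8+2\beta_0K_0\big).
\]
If $\dd<1$, the right-hand side is at most $\frac12(1+2\beta_0K_0)\tilde\dd^2$. If $\dd=1$ and $S\le8K_0$, it is at most $(1-p_0)(1+2\beta_0K_0)\tilde\dd^2$. If $\dd=1$ and $S>8K_0$, it is at most $\frac{1+3\beta_0K_0}{1+8\beta_0K_0}\tilde\dd^2$. All three factors are less than one when $\beta_0$ is small.
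\end{proof}

\end{document}
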